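\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}

\newcommand{\ww}{{\mathbf{w}}}
\newcommand{\Bad}{{\mathsf{Bad}}}
\newcommand{\Rel}{{\mathsf{Reluc}}}
\newcommand{\PF}{{\mathrm{PF}}}
\newcommand{\NC}{{\mathrm{NC}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}

\title[Noncrossing Chains and Unimodal Cycles]{On Noncrossing Chains, Unimodal Cycles and Parking Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng, Eu, Fu and Yao found bijections, in types $A$ and $B$, from parking functions to maximal chains of noncrossing partitions under which the $i$th car is unlucky exactly when the $i$th edge goes down in Bruhat order. They also interpreted the $\gamma$-coefficients of the resulting polynomial in type $B$. We give short proofs of these three theorems. One observation on unimodal cycles replaces the classification of the edges, and shows that the chains decompose in the same way as rooted forests (type $A$) and self-maps of a finite set (type $B$). The $\gamma$-expansion is obtained by comparing roots.
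\end{abstract}

\maketitle

\section{Introduction}
Josuat-Verg\`es \cite{JV} refined the number of maximal chains in the noncrossing partition lattice of a finite Coxeter group $W$ to a polynomial $M(W,q)$, in which $q$ records the so-called bad edges. For the symmetric and hyperoctahedral groups, Cheng, Eu, Fu and Yao \cite{CEFY} matched the bad edges, position by position, with the unlucky cars of parking functions (Theorems \ref{thm:A} and \ref{thm:B}). They used this to describe the $\gamma$-coefficients of $M(B_n,q)$ (Theorem \ref{thm:gamma}). The purpose of this paper is to prove these results more simply. The bijections remain explicit, and the only outside input consists of two standard facts about reflections, (R1) and (R2) below.

\subsection{Noncrossing chains and bad edges}
Write $[n]=\{1,\dots,n\}$. Let $W$ be the symmetric group $\mathfrak{S}_{n+1}$, or the group $B_n$ of permutations of $\{\pm1,\dots,\pm n\}$ that commute with negation. Products are read from right to left. For $a\neq b$, let $t_{a,b}$ be the reflection that exchanges $a$ and $b$. In $B_n$ it also exchanges $-a$ and $-b$, so $t_{a,b}=t_{-a,-b}$, and $b=-a$ is allowed. The simple reflections are the $t_{i,i+1}$ with $i\ge1$, together with $t_{-1,1}$ in $B_n$. Let $\ell_S$ and $\ell_T$ be the word lengths with respect to the simple reflections and to all reflections.

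In the \emph{absolute order}, $\nu$ covers $\mu$ if $\mu=\nu t$ for a reflection $t$ and $\ell_T(\mu)<\ell_T(\nu)$. Such an \emph{edge} $(\mu,\nu)$ is \emph{good} if $\ell_S(\mu)<\ell_S(\nu)$, that is, if it goes up in Bruhat order, and is \emph{bad} otherwise. The lattice $\NC(W,c)$ is the interval $[e,c]$ of the absolute order, where
\[
c=(1,2,\dots,n+1)\in\mathfrak{S}_{n+1}\qquad\text{or}\qquad c=(1,\dots,n,-1,\dots,-n)\in B_n .
\]
For a maximal chain $\ww:e=\omega_0<\cdots<\omega_n=c$, put
\[
\Bad(\ww)=\{i:(\omega_{i-1},\omega_i)\text{ is bad}\},
\qquad\text{and let}\qquad M(W,q)=\sum_{\ww}q^{|\Bad(\ww)|}.
\]

\subsection{Parking functions of type $A$}
Cars $1,\dots,n$ enter, in this order, a street with spaces $1,\dots,n$. Car $i$ drives to its preferred space $a_i\in[n]$ and takes the first vacant space from there on. Let $\PF^A_n$ be the set of lists $\alpha=(a_1,\dots,a_n)$ for which every car finds a space. Car $i$ is \emph{lucky} if it parks at $a_i$, and \emph{reluctant} otherwise. Let $\Rel(\alpha)$ be the set of reluctant cars.

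Bijections between $\PF^A_n$ and the maximal chains go back to Stanley \cite{Stanley} and Biane \cite{Biane}. The distribution of $\Bad(\ww)$ in type $A$ was found by Biane and Josuat-Verg\`es \cite{BJ}, who also related it to decreasing edges of trees. Igusa and Sen \cite{IS-A} gave a similar forest model for exceptional sequences. The first result of \cite{CEFY} reads as follows.

\begin{thm}[Cheng--Eu--Fu--Yao]\label{thm:A}
There is a bijection $\varphi_A$ from $\PF^A_n$ to the maximal chains in $\NC(\mathfrak{S}_{n+1},c)$ such that $\Bad(\varphi_A(\alpha))=\Rel(\alpha)$ for all $\alpha$.
\end{thm}

As in \cite{CEFY}, we remove the last car and the top edge, and sort the possible top edges into classes with one good edge each. Such a grouping appears already in \cite[Section~3]{JV}, and unimodal cycles are used in \cite[Appendix~A]{JV} to describe standard Coxeter elements. Our Lemma \ref{lem:sign} finds the good edge for all three kinds of cycles that \cite{CEFY} examines separately.

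\subsection{Parking functions of type $B$}
If the street is closed up into a circle, every car finds a space. We set $\PF^B_n=[n]^n$ and define $\Rel(\alpha)$ by parking on this circle.

\begin{thm}[Cheng--Eu--Fu--Yao]\label{thm:B}
There is a bijection $\varphi_B$ from $\PF^B_n$ to the maximal chains in $\NC(B_n,c)$ such that $\Bad(\varphi_B(\alpha))=\Rel(\alpha)$ for all $\alpha$.
\end{thm}

The proof in \cite{CEFY} splits a circular parking function along a ``zeta-naught set'' of spaces, and inverts the construction by a second algorithm. We first turn the parking function into a map $[n]\to[n]$. The splitting is then immediate: one separates the points whose orbit meets $n$ from the others.

\subsection{Gamma-coefficients of $M(B_n,q)$}
The polynomial $M(B_n,q)/n$ is also the descent polynomial of rooted labeled trees. Gonz\'alez D'Le\'on \cite{GD} showed that it is $\gamma$-positive and described its $\gamma$-coefficients by binary trees and Stirling permutations. The description in \cite{CEFY} is different. Call a set of integers \emph{sparse} if no two of its elements are consecutive.

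\begin{thm}[Cheng--Eu--Fu--Yao]\label{thm:gamma}
For $n\ge1$,
\begin{equation}\label{eqn:expansion}
M(B_n,q)=\sum_{j=0}^{\lfloor (n-1)/2\rfloor}\gamma_{n,j}\,q^j(1+q)^{n-1-2j},
\end{equation}
where
\begin{equation}\label{eqn:gamma}
\gamma_{n,j}=n!\sum_{\substack{D\subseteq\{2,\dots,n-1\}\\ D\text{ sparse},\ |D|=j}}\ \prod_{b\in D}\frac{n-b}{b}.
\end{equation}
Moreover, $\gamma_{n,j}$ is the number of
\begin{enumerate}
\item $\alpha\in\PF^B_n$ such that $\Rel(\alpha)$ is a sparse $j$-set not containing $n$;
\item maximal chains $\ww$ in $\NC(B_n,c)$ such that $\Bad(\ww)$ is a sparse $j$-set not containing $n$.
\end{enumerate}
\end{thm}

In \cite{CEFY} this is derived from a determinantal formula and Chu's evaluation of a tridiagonal determinant. We solve a three-term recurrence at $n-1$ values of $q$, by the generating function device that Kac \cite{Kac} used for the Ehrenfest urn.

Sections 2, 3 and 4 contain the proofs of Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:gamma}, respectively.

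\section{Noncrossing chains and parking functions of type $A$}
\subsection{Cutting unimodal cycles}
A cycle of a signed permutation is \emph{balanced} if its set of entries is closed under negation. The other cycles come in pairs, each the negative of the other. No cycle in $\mathfrak{S}_{n+1}$ is balanced. For $\nu\in W$ we use the following facts.
\begin{enumerate}
\item[(R1)] $\nu$ covers $\nu t_{a,b}$ if and only if $a$ and $b$ lie in the same cycle of $\nu$, or both lie in balanced cycles.
\item[(R2)] $\ell_S(\nu t_{a,b})<\ell_S(\nu)$ if and only if $a-b$ and $\nu(a)-\nu(b)$ have opposite signs.
\end{enumerate}
Indeed, $\ell_T(\nu t)<\ell_T(\nu)$ exactly when $t$ fixes every vector fixed by $\nu$ \cite[Section~1.2]{Bessis}. A vector $(v_a)$, with $v_{-a}=-v_a$ in type $B$, is fixed by $\nu$ exactly when it is constant on the cycles. This gives (R1). Fact (R2) is the rule that $\ell_S(\nu t)<\ell_S(\nu)$ exactly when $\nu$ sends the positive root of $t$ to a negative root \cite[Section~5.7]{Humphreys}.

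A cycle is \emph{unimodal} if it can be written as an increasing sequence followed by a decreasing one (either may be empty). This property survives the deletion of entries. We write a unimodal cycle of length $N\ge2$ as $(x_0,\dots,x_{N-1})$ with $x_0$ least and with indices modulo $N$, so that
\[
x_0<\cdots<x_p>\cdots>x_N=x_0
\]
for some $0<p<N$. If it is a cycle of $\nu$, the edge $(\nu t_{x_r,x_{r+j}},\nu)$ is called the \emph{cut} $(r,j)$.

\begin{lem}\label{lem:sign}
For $0<j<N$, exactly one of the cuts $(r,j)$ with $0\le r<N-j$ is good, and it has $r<p$.
\end{lem}

\begin{proof}
For $0\le r\le N-j$, let $\Delta_r=x_r-x_{r+j}\neq0$. By (R2), the cut $(r,j)$ is good if and only if $\Delta_r$ and $\Delta_{r+1}$ have opposite signs. Now $\Delta_r$ is negative for $r\le p-j$, increasing for $p-j\le r\le p$, and positive for $r\ge p$. Also $\Delta_0<0<\Delta_{N-j}$, because $x_0=x_N$ is least. So the sign changes exactly once, and it does so at some $r<p$.
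\end{proof}

An \emph{$A$-block of rank $k$} is a cycle $\delta=(x_0,\dots,x_k)$ that is not balanced. In $B_n$ it stands for the product of this cycle and its negative. Since $t_{a,b}=t_{-a,-b}$, we need to follow only one of these two cycles. For $0\le r<r+j\le k$ we have $\delta\, t_{x_r,x_{r+j}}=\delta'\delta''$, where
\begin{equation}\label{eqn:cut}
\delta'=(x_0,\dots,x_r,x_{r+j+1},\dots,x_k),\qquad \delta''=(x_{r+1},\dots,x_{r+j})
\end{equation}
are $A$-blocks of ranks $k-j$ and $j-1$.

\begin{exa}
For the $A$-block $(-9,2,3,-7,-8)$ in $B_9$, the good cuts with $j=1,2,3,4$ use the reflections $t_{2,3}$, $t_{-9,3}$, $t_{-9,-7}$, $t_{-9,-8}$, respectively. The other six cuts are bad.
\end{exa}

\subsection{The bijection $\varphi_A$}
Each object below carries a set of integers, called its \emph{marks}. The marks of a tuple are those of all its entries, and $X\cong Y$ denotes a bijection that preserves the set of marks. Let $E_m(k)=\{0,1,\dots,k\}$, where $0$ has no mark and every other element has the single mark $m$.

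Let $I$ be a finite set of positive integers. When $I\neq\varnothing$, we always write $m=\max I$, and $\bigsqcup_{K,L}$ runs over the ordered pairs of disjoint, possibly empty, sets with union $I\setminus\{m\}$.

A \emph{forest} on $I$ is a map $f:I\to I\cup\{\infty\}$ under which every point eventually reaches $\infty$. Its marks are the points $i$ with $f(i)<i$. Let $\F(I)$ be the set of forests on $I$.

\begin{lem}\label{lem:forest}
For $I\neq\varnothing$, we have
\begin{equation}\label{eqn:A}
\F(I)\cong\bigsqcup_{K,L}E_m(|K|)\times\F(K)\times\F(L).
\end{equation}
\end{lem}

\begin{proof}
Let $L$ consist of the points $i\neq m$ whose forward orbit meets $m$. A forest with a given $L$ amounts to three independent choices: a forest on $K$, a forest on $L$ in which $m$ plays the role of $\infty$, and a value $f(m)\in K\cup\{\infty\}$. Since $m$ exceeds every point of $L$, renaming it $\infty$ changes no mark. Record $f(m)$ as $0$ if it is $\infty$, and as $s$ if it is the $s$th smallest element of $K$.
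\end{proof}

For $\nu\in W$ with $\ell_T(\nu)=|I|$, let $\C(\nu,I)$ be the set of maximal chains in $[e,\nu]$, with the edges labeled by $I$ in increasing order from the bottom. The marks of a chain are the labels of its bad edges.

Let $\delta',\delta''$ be as in (\ref{eqn:cut}), with $|I|=k$. By (R1), each step of a chain going down from $\delta'\delta''$ cuts a cycle that comes from $\delta'$ or from $\delta''$. By (R2), whether the step is good depends only on that cycle and the cut. Such a chain is therefore an arbitrary shuffle of a chain for $\delta'$ and a chain for $\delta''$, and
\begin{equation}\label{eqn:shuffle}
\C(\delta'\delta'',I\setminus\{m\})\cong\bigsqcup_{K,L:\ |L|=j-1}\C(\delta',K)\times\C(\delta'',L).
\end{equation}

\begin{pro}\label{pro:A}
If $\delta$ is a unimodal $A$-block of rank $k=|I|$, then $\C(\delta,I)\cong\F(I)$.
\end{pro}

\begin{proof}
We use induction on $k$. For $k=0$ both sides are singletons. For $k\ge1$, the top edge has label $m$ and is a cut $(r,j)$ with $1\le j\le k$ and $0\le r\le k-j$. Fix $j$. By Lemma \ref{lem:sign}, exactly one of these cuts is good. Number it $0$, and number the others $1,\dots,k-j$ by increasing $r$. This identifies the cuts with $E_m(k-j)$.

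For each cut, $\delta'$ and $\delta''$ are unimodal. By (\ref{eqn:shuffle}) and induction, the rest of the chain corresponds to a pair $K,L$ with $|K|=k-j$ and an element of $\F(K)\times\F(L)$. The union over $j$ is the right side of (\ref{eqn:A}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\PF^A(I)$ be the set of parking functions of size $|I|$ whose cars are named by $I$ in order of arrival, with the reluctant cars as marks. Suppose that the last car $m$ parks at space $p$. No earlier car preferred this space or drove past it. So the sets $K$ and $L$ of cars parked before and after $p$ form independent parking functions on their own parts of the street, and $|K|=p-1$. The preference $a_m$ is any element of $[p]$, and we record it as $p-a_m\in E_m(|K|)$. Conversely, all such data give a parking function. Hence
\[
\PF^A(I)\cong\bigsqcup_{K,L}E_m(|K|)\times\PF^A(K)\times\PF^A(L).
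\]
By Lemma \ref{lem:forest} and induction, $\PF^A(I)\cong\F(I)$. Since $c$ is unimodal, Proposition \ref{pro:A} gives $\PF^A_n\cong\F([n])\cong\C(c,[n])$.
\end{proof}

\section{Noncrossing chains and parking functions of type $B$}
\subsection{Balanced cycles and maps}
Let $\G(I)$ be the set of all maps $g:I\to I$. The marks of $g$ are again the points $i$ with $g(i)<i$. The next decomposition, like that of Lemma \ref{lem:forest}, is familiar from bijective proofs of Abel's identities (cf.\ \cite{Francon}).

\begin{lem}\label{lem:map}
For $I\neq\varnothing$, we have
\begin{equation}\label{eqn:B}
\G(I)\cong\bigsqcup_{K,L}E_m(|I|-1)\times\G(K)\times\F(L).
\end{equation}
\end{lem}

\begin{proof}
Let $L$ consist of the points $i\neq m$ whose forward orbit meets $m$. A map with a given $L$ amounts to three independent choices: a map $K\to K$, a forest on $L$ in which $m$ plays the role of $\infty$, and a value $g(m)\in I$. Record $g(m)$ as $0$ if it is $m$, and as $s$ if it is the $s$th smallest element of $I\setminus\{m\}$. The marks are preserved as before.
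\end{proof}

A \emph{$B$-block of rank $k$} is a balanced cycle of length $2k$. For $k=0$ it is the empty cycle, which stands for $e$.

\begin{pro}\label{pro:B}
If $\delta$ is a unimodal $B$-block of rank $k=|I|$, then $\C(\delta,I)\cong\G(I)$.
\end{pro}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Let $\delta=(x_0,\dots,x_{2k-1})$ with $x_0$ least. Since $\delta$ commutes with negation, $x_{r+k}=-x_r$ for all $r$. In particular the greatest entry is $x_k$, so $p=k$.

The top edge of a chain is the cut $(r,j)$ for a unique pair with $1\le j\le k$ and $0\le r<k$. Here $j$ is the distance around the cycle between the two exchanged entries, and $r$ is taken modulo $k$ because $t_{a,b}=t_{-a,-b}$. Fix $j$. Since $p=k\le 2k-j$, Lemma \ref{lem:sign} shows that exactly one of these $k$ cuts is good. Numbering them as in Proposition \ref{pro:A} identifies them with $E_m(k-1)$.

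The cut $(r,j)$ removes from $\delta$ the arc $\delta''=(x_{r+1},\dots,x_{r+j})$ and the opposite arc, which is its negative. Thus $\delta''$ is a unimodal $A$-block of rank $j-1$, and the remaining entries form a unimodal $B$-block $\delta'$ of rank $k-j$. In particular no cut creates a second balanced cycle, so (\ref{eqn:shuffle}) holds for the same reason as before. By induction and Proposition \ref{pro:A}, the rest of the chain corresponds to a pair $K,L$ with $|K|=k-j$ and an element of $\G(K)\times\F(L)$. The union over $j$ is the right side of (\ref{eqn:B}).
\end{proof}

\subsection{The bijection $\varphi_B$}
It remains to turn parking functions into maps. We use a variant of the encoding by words that \cite[Section~4.2]{CEFY} introduces for the study of $\gamma$-coefficients.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\alpha\in\PF^B_n$. When car $i$ arrives, list the $i-1$ occupied spaces in increasing order, followed by the vacant spaces in increasing order. Let $g(i)$ be the position of $a_i$ in this list. The list depends only on $a_1,\dots,a_{i-1}$, so every $g\in\G([n])$ comes from exactly one $\alpha$. Car $i$ is reluctant if and only if $g(i)<i$. Since $c=(1,\dots,n,-1,\dots,-n)$ is unimodal, Proposition \ref{pro:B} gives $\PF^B_n\cong\G([n])\cong\C(c,[n])$.
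\end{proof}

\begin{exa}\label{exa:B}
Let $\alpha=(3,3,1,5,3)\in\PF^B_5$. Then $\Rel(\alpha)=\{2,5\}$ and $(g(1),\dots,g(5))=(3,1,3,5,2)$. In each row of Table \ref{tab:B}, Lemma \ref{lem:forest} or \ref{lem:map} supplies $K$, $L$ and a number $s$, and we make the cut numbered $s$ among those with $j=|L|+1$. The elements $\omega_0,\dots,\omega_5$ have lengths $\ell_S=0,7,6,7,8,5$, so the second and fifth edges are the bad ones.
\end{exa}

\begin{table}[ht]
\caption{The cuts that produce $\varphi_B(\alpha)$ in Example \ref{exa:B}.}
\label{tab:B}
\centering
\begin{tabular}{c|lccc|c}
$m$ & \multicolumn{1}{c}{block being cut} & $K$ & $L$ & $s$ & $\omega_{m-1}^{-1}\omega_m$\\[2pt]
\hline
5 & $(-5,1,2,3,4,5,-1,-2,-3,-4)$ & $\{1,2,3\}$ & $\{4\}$ & 2 & $t_{1,3}$\\
4 & $(2,3)$ & $\varnothing$ & $\varnothing$ & 0 & $t_{2,3}$\\
3 & $(-5,1,4,5,-1,-4)$ & $\varnothing$ & $\{1,2\}$ & 0 & $t_{-5,5}$\\
2 & $(1,4,5)$ & $\{1\}$ & $\varnothing$ & 1 & $t_{1,4}$\\
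1 & $(1,5)$ & $\varnothing$ & $\varnothing$ & 0 & $t_{1,5}$
\end{tabular}
\end{table}

\section{The gamma-expansion of $M(B_n,q)$}
Fix $n\ge1$. For a finite set $D$ of positive integers, let $w(D)=\prod_{b\in D}(n-b)/b$. For $k\ge0$, define
\[
u_k(q)=\sum_{\substack{D\subseteq\{2,\dots,k\}\\ D\text{ sparse}}}w(D)\,q^{|D|}(1+q)^{k-2|D|}.
\]
This is a polynomial of degree at most $k$ with constant term $1$.

\begin{lem}\label{lem:roots}
We have
\[
u_{n-1}(q)=\prod_{b=1}^{n-1}\Big(1+\frac{n-b}{b}\,q\Big).
\]
\end{lem}

\begin{proof}
Separating the sets $D$ that contain $k$ gives
\begin{equation}\label{eqn:rec}
k\,u_k=k(1+q)\,u_{k-1}+(n-k)q\,u_{k-2}\qquad(k\ge1),
\end{equation}
with $u_{-1}=0$ and $u_0=1$. In view of its degree and constant term, it suffices to show that $u_{n-1}$ vanishes at the $n-1$ distinct points $q=-b/(n-b)$, $b\in[n-1]$. Fix such $b$ and $q$, and consider the polynomial
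\[
V(z)=(1-z)^{b-1}(1-qz)^{n-b-1}=\sum_k v_kz^k .
\]
Logarithmic differentiation, together with $(n-b)q=-b$, yields
\[
(1-z)(1-qz)\,V'(z)=\big(1+q+(n-2)qz\big)V(z).
\]
Comparing coefficients of $z^{k-1}$ shows that the $v_k$ satisfy (\ref{eqn:rec}), with $v_{-1}=0$ and $v_0=1$. Hence $u_{n-1}(q)=v_{n-1}$, which is $0$ because $V$ has degree $n-2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}]
Let $g\in\G([n])$ and $i=n+1-b$. Of the $n$ possible values of $g(i)$, there are $n-b$ that make $i$ a mark and $b$ that do not. So for $D\subseteq[n]$, exactly $n!\,w(D)$ maps have the set of marks $\{n+1-b:b\in D\}$. By Section 3, the same holds for $\PF^B_n$ and for the maximal chains in $\NC(B_n,c)$.

This set of marks is sparse and avoids $n$ if and only if $D$ is sparse and avoids $1$. As $w(D)=0$ when $n\in D$, the objects in (1) and in (2) are both counted by the number $\gamma_{n,j}$ in (\ref{eqn:gamma}). Finally, by Lemma \ref{lem:roots},
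\[
M(B_n,q)=n!\sum_{D\subseteq[n-1]}w(D)\,q^{|D|}
=n!\prod_{b=1}^{n-1}\Big(1+\frac{n-b}{b}\,q\Big)=n!\,u_{n-1}(q),
\]
which is (\ref{eqn:expansion}).
\end{proof}

\section{Concluding Remarks}
The proofs use only that $c$ is a unimodal cycle through all the letters. Every product of the simple reflections, each taken once, has this form. For symmetric groups see \cite[Appendix~A]{JV}, and such a product in $B_n$ is also one in the symmetric group of the ordered set $\{\pm1,\dots,\pm n\}$. Thus all three theorems hold for every standard Coxeter element.

Counting maps by their marks also gives
\[
\sum_{\ww}\ \prod_{i\in\Bad(\ww)}q_i=\prod_{i=1}^{n}\big(n-i+1+(i-1)q_i\big),
\]
where $\ww$ runs over the maximal chains in $\NC(B_n,c)$. This type $B$ analogue of the formula of \cite{BJ} is implicit in \cite{CEFY}. Igusa and Sen \cite[Theorem~E]{IS-B} obtained the same distribution for exceptional sequences of type $C_n$, with relatively projective terms in the role of good edges.

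\end{document}
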